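\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\mathcal{L}}
\newcommand{\mprod}{\bullet}
\newcommand{\cost}{\mathit{cost}}
\DeclareMathOperator{\tra}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Subgraph Sparsification and Ultrasparsifiers from Two Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the subgraph sparsification theorem of Kolla, Makarychev, Saberi, and Teng. Given weighted graphs $G$ and $W$, their theorem provides a condition under which $W$ can be replaced by a graph $W_k$ with $O(k)$ edges so that $G+W_k$ spectrally approximates $G+W$. Our proof follows a single number, the product of two determinants, and shows that one more edge can always multiply it by $25/16$. It yields the full matrix form of the theorem, including the threshold $8k$ on the number of edges, the bound on their cost, and a polynomial time algorithm.

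We also derive the two applications of the theorem: ultrasparsifiers with $n-1+k$ edges and relative condition number $O(1+\frac nk\log n\log\log n)$, and an approximation algorithm for increasing the algebraic connectivity of a graph.
\end{abstract}

\section{Introduction}

A spectral sparsifier of a graph is a graph with few edges and nearly the same Laplacian quadratic form. The notion is due to Spielman and Teng~\cite{ST04}, who used it to solve linear systems. Batson, Spielman, and Srivastava~\cite{BSS} proved that linearly many edges always suffice. Their construction, the \emph{BSS process}, adds edges one at a time and keeps the spectrum between two moving barriers.

In this paper, we revisit the \textsc{Subgraph Sparsification} problem of Kolla, Makarychev, Saberi, and Teng~\cite{KMST}. Here the input is a sum $G+W$, only $W$ may be sparsified, and the number of edges we may keep from $W$ can be far below the number of vertices. The main theorem of~\cite{KMST} (Theorem~3.3 there) says, roughly, that $O(k)$ edges suffice if $G$ already approximates $G+W$ in all but $k$ directions and $W$ has trace $O(k)$ relative to $G+W$.

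The original proof runs the BSS process on two subspaces, one fixed and one changing from step to step. It needs a Sherman--Morrison formula for pseudoinverses, majorization, the inequalities of Karamata and von Neumann, and a final argument that combines bounds on complementary subspaces. The closest work to ours, and the simplest earlier route to the theorem that we know, is that of Cohen, Nelson, and Woodruff~\cite{CNW}. They adapted the BSS proof so that the trace takes the place of the dimension, and observed that this gives a stronger form of the theorem of~\cite{KMST}. A related extension of the BSS process was found recently by Chkifa, Dolbeault, Krieg, and Ullrich~\cite{CDKU}. These arguments keep the technical core of~\cite{BSS}: two potentials given by traces of inverses, a shift lemma for each, and an estimate showing that the two lemmas can be applied together. Linear-size sparsifiers can also be obtained by iterating a partial coloring theorem~\cite{RR20,LWZ,RR26,Vau}, in which case the work lies in proving that theorem.

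Our contribution is a replacement for this core. We take the determinant of the gap between the current matrix and each barrier, and use the product of the two determinants as the only potential. We then put the barriers wherever the potential is largest. This move cannot decrease the potential, so there is nothing to estimate. Moreover, the vanishing of the derivative at the maximum is exactly the identity needed to find the next edge. The resulting statement, Lemma~\ref{lem:core}, is essentially known from~\cite{CNW}; it is the proof that we believe to be new. The theorem follows from this lemma and one application of the Cauchy--Schwarz inequality.

Several ingredients come from earlier work. The two barriers and the choice of an edge by averaging are from~\cite{BSS}, whose potentials are logarithmic derivatives of determinants like ours. Moving the barriers in the direction of the matrix being sparsified is from~\cite{CNW}. Barriers whose position is set by an optimization problem appear in the work of Allen-Zhu, Liao, and Orecchia~\cite{AZLO}. Treating costs as extra diagonal entries is a device of de Carli Silva, Harvey, and Sato~\cite{SHS}. Greedy growth of one determinant is classical in experimental design~\cite{Wynn}, and Reis and Rothvoss~\cite{RR26} use the determinant of a gap matrix in their volumetric approach to sparsification.

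We close with the two applications given in~\cite{KMST}. The first is the construction of ultrasparsifiers from low-stretch spanning trees. (Jambulapati and Sidford~\cite{JS} later obtained better bounds in some ranges by starting from subgraphs other than trees.) The second is the problem of Ghosh and Boyd~\cite{BG} of adding $k$ edges to a graph to maximize its algebraic connectivity.

\section{Preliminaries}

\textbf{Matrix Notation and Definitions.} All matrices are real. For symmetric $A$ and $B$, we write $A\preceq B$ if $B-A$ is positive semidefinite and $A\prec B$ if it is positive definite. Eigenvalues are numbered in increasing order, $\lambda_{\min}(A)=\lambda_1(A)\le\dots\le\lambda_n(A)=\lambda_{\max}(A)$. We put $A\mprod B=\tra(AB)$; this number is positive if $A\succ0$ and $B\succeq 0$ is nonzero. The pseudoinverse of $A$ is $A^\dagger$. For a number $c$, the matrix $A\oplus c$ is block diagonal with blocks $A$ and $c$.

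\paragraph{Graphs and Ultrasparsifiers.} For an edge $e=(u,v)$, let $\La_e$ be the matrix of the quadratic form $(x_u-x_v)^2$. A graph $G$ with positive edge weights $w_e$ has Laplacian $\La_G=\sum_e w_e\La_e$. Graphs are added, scaled, and compared through their Laplacians. A \emph{$(\kappa,k)$-ultrasparsifier} of an $n$-vertex graph $G$ is a reweighted subgraph $\tilde G$ with at most $n-1+k$ edges such that $\tilde G\preceq G\preceq\kappa\tilde G$.

\section{Matrix Sparsifiers}\label{sec:matrix}

This section contains the whole proof of the main theorem and uses no outside results. We begin with the statement for graphs.

\begin{definition}[Graph Patch~\cite{KMST}]
Let $G$ and $W$ be weighted graphs on the same vertices, and let $0<\lambda^*\le1$. We call $W$ a $(k,T,\lambda^*)$-patch for $G$ if
\begin{enumerate}
\item on $\im\La_{G+W}$, at most $k$ eigenvalues of $\La_G\La_{G+W}^\dagger$ are smaller than $\lambda^*$;
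\item $\tra(\La_W\La_{G+W}^\dagger)\le T$.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl:patch}
Let $W$ be a $(k,T,\lambda^*)$-patch for $G$, and let $N\ge8k$ be a positive integer. Then $W$ has a reweighted subgraph $W_k$ with at most $N$ edges such that
$$\frac{\min(N/T,1)\,\lambda^*}{3600}\,\La_{G+W}\preceq\La_{G+W_k}\preceq2\La_{G+W},$$
and the total weight of $W_k$ is at most $\min(N/T,1)$ times that of $W$.
\end{claim}

The claim is a special case of the main theorem, which we prove in a slightly stronger form than the original.

\begin{theorem}\label{thm:main}
Let $X,Y_1,\dots,Y_m$ be positive semidefinite $n\times n$ matrices with
$$M^*=X+\sum_{i=1}^mY_i\succ0,$$
and let $\cost_i\ge0$ satisfy $\sum_i\cost_i=1$. Suppose that $\tra(M^*-X)\le T$, and that at most $k$ eigenvalues of $X$ are smaller than $\lambda^*$, where $0<\lambda^*\le1$. Then for every positive integer $N\ge8k$ there are weights $w_i\ge0$, at most $N$ of them nonzero, such that $M=X+\sum_iw_iY_i$ satisfies
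$$\frac{\min(N/T,1)\,\lambda^*}{3600}\,M^*\preceq M\prec2M^*
\qquad\text{and}\qquad\sum_{i=1}^m w_i\cost_i<\min(N/T,1).$$
\end{theorem}

In \cite[Theorem~3.3]{KMST}, the $Y_i$ have rank one, $X\succ0$, $\lambda_{\max}(M^*)\le1$, $\lambda^*=\lambda_{k+1}(X)$, and $T=\lceil\tra(M^*-X)\rceil$. These assumptions imply ours, and we get their conclusion
$$c_1\min(N/T,1)\,\lambda^*\,\lambda_{\min}(M^*)\le\lambda_{\min}(M)\le\lambda_{\max}(M)\le c_2$$
with the absolute constants $c_1=1/3600$ and $c_2=2$, which we have not optimized.\footnote{The support size is written as ``$=N$'' in~\cite{KMST}, which requires $m\ge N$. In that case we can reach exactly $N$ by giving tiny weights to unused indices, because our upper bounds are strict. If $T=0$, we read $\min(N/T,1)$ as $1$.}

\paragraph{Proof Overview.} Let $R=\sum_iY_i$. We first approximate $R$ by a sparse sum up to an additive error $\varepsilon P$, where $P\succ0$ is any matrix we like. To this end, we keep a sparse sum $A$ between the barriers $sR-P$ and $4sR+P$, and increase
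$$\det(P+A-sR)\cdot\det(P+4sR-A)$$
by a constant factor with each new term of $A$. The two matrices in this product add up to $2P+3sR$, whatever $A$ is. Hence the product can be large only if $s$ is large, and then $A/s$ is the desired approximation.

To prove the theorem, we apply this to $\theta R$ with $P=X+\theta R$, where $\theta$ is small enough that $\varepsilon$ is bounded away from $1$. Section~\ref{sec:basic} contains two elementary inequalities, Section~\ref{sec:shift} the determinant argument, and Section~\ref{sec:proof} the choice of $\theta$.

\subsection{Two Basic Facts about Matrices}\label{sec:basic}

\begin{lemma}[Determinant Update]\label{lem:det}
Let $Z\succ0$ and $Y\succeq0$, and let $t$ be a real number with $1+t\,Z^{-1}\mprod Y>0$. Then $Z+tY\succ0$ and
$$\det(Z+tY)\ge(1+t\,Z^{-1}\mprod Y)\det Z.$$
\end{lemma}
\begin{proof}
The eigenvalues $x_j$ of $tZ^{-1/2}YZ^{-1/2}$ are all nonnegative or all nonpositive, and their sum is $t\,Z^{-1}\mprod Y>-1$. So each exceeds $-1$, and $Z+tY\succ0$. Since $(1+x)(1+y)\ge1+x+y$ whenever $xy\ge0$, we have $\det(Z+tY)/\det Z=\prod_j(1+x_j)\ge1+\sum_jx_j$.
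\end{proof}

\begin{lemma}[Trace Bound]\label{lem:trace}
Let $X,B\succeq0$ and $P=X+B\succ0$. If at most $k$ eigenvalues of $X$ are smaller than $\lambda^*>0$, then $P^{-1}\mprod B\le k+\tra(B)/\lambda^*$.
\end{lemma}
\begin{proof}
Use an orthonormal basis in which $X$ is diagonal. By Cauchy--Schwarz, $(P^{-1})_{jj}P_{jj}\ge1$. Therefore,
$$P^{-1}\mprod B=\tra(I-P^{-1}X)=\sum_j\bigl(1-(P^{-1})_{jj}X_{jj}\bigr)\le\sum_j\frac{B_{jj}}{X_{jj}+B_{jj}}.$$
Bound the terms with $X_{jj}<\lambda^*$ by $1$ and the other terms by $B_{jj}/\lambda^*$.
\end{proof}

\subsection{Barrier Shifts by Maximization}\label{sec:shift}

\begin{lemma}[Additive Sparsification]\label{lem:core}
Let $P\succ0$, let $Y_1,\dots,Y_m\succeq0$ have sum $R$, and let $N$ be a positive integer. There are weights $w_i\ge0$, at most $N$ of them nonzero, such that
$$R-\varepsilon P\preceq\sum_{i=1}^mw_iY_i\preceq4R+\varepsilon P,
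\qquad\text{where }\varepsilon=\frac{7\,P^{-1}\mprod R}{N}.$$
\end{lemma}
\begin{proof}
Multiplying all matrices by $P^{-1/2}$ on both sides, we may assume that $P=I$. Discard every $Y_i$ that is zero; if none remains, there is nothing to prove. For a symmetric matrix $A$ and a real number $s$, define
$$L=I+A-sR,\qquad U=I+4sR-A,\qquad\Phi=\det L\cdot\det U.$$
We start from $A=0$ and $s=0$, where $\Phi=1$, and repeat the following two moves $N$ times. Both moves keep $L$ and $U$ positive definite.

\medskip\noindent\emph{1. Shift the barriers.} With $A$ fixed, the values of $s$ for which $L,U\succ0$ form an open interval. It is bounded, because $\tra L$ and $\tra U$ must be positive and $\tra R>0$. At each endpoint $L$ or $U$ is singular, so $\Phi=0$. Thus $\Phi$ attains its maximum over the interval at an interior point, and we move $s$ to such a point. This does not decrease $\Phi$, and now
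\begin{equation}\label{eq:balance}
0=\frac{\partial}{\partial s}\ln\Phi=-L^{-1}\mprod R+4\,U^{-1}\mprod R.
\end{equation}

\noindent\emph{2. Add a term.} Since $R=\sum_iY_i$, equation~\eqref{eq:balance} gives an index $i$ with $L^{-1}\mprod Y_i\ge4\,U^{-1}\mprod Y_i$. Choose $t>0$ with $t\,U^{-1}\mprod Y_i=3/8$, and add $tY_i$ to $A$. Then $L$ becomes $L+tY_i$ and $U$ becomes $U-tY_i$. By Lemma~\ref{lem:det}, both stay positive definite, and $\Phi$ is multiplied by at least
$$\Bigl(1+\frac32\Bigr)\Bigl(1-\frac38\Bigr)=\frac{25}{16}>e^{3/7}.$$

After $N$ rounds, $A$ is a positive combination of at most $N$ of the $Y_i$, and $\Phi\ge e^{3N/7}$. Applying $x\le e^{x-1}$ to the eigenvalues of $L$ and $U$, we get
\begin{equation}\label{eq:end}
e^{3N/7}\le\Phi\le e^{\tra(L-I)+\tra(U-I)}=e^{3s\tra R}.
\end{equation}
Hence $s\ge N/(7\tra R)=1/\varepsilon$. Dividing $L\succ0$ and $U\succ0$ by $s$ gives $R-\varepsilon I\preceq A/s\preceq4R+\varepsilon I$.
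\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put
$$R=\sum_iY_i,\qquad\mu=\min(N/T,1),\qquad\theta=\frac{\mu\lambda^*}{240},\qquad P=X+\theta R.$$
Since $0<\theta<1/4$, we have $0\prec\theta M^*\preceq P\preceq X+4\theta R\preceq M^*$. Apply Lemma~\ref{lem:core} to the matrices $\theta(Y_i\oplus\cost_i)$, whose sum is $\theta(R\oplus1)$, with $P\oplus\mu$ in the role of $P$. By Lemma~\ref{lem:trace},
$$\varepsilon=\frac7N\Bigl(P^{-1}\mprod\theta R+\frac\theta\mu\Bigr)
\le\frac7N\Bigl(k+\frac{\mu T}{240}+\frac{\lambda^*}{240}\Bigr)
\le7\Bigl(\frac18+\frac1{240}+\frac1{240}\Bigr)=\frac{14}{15}.$$
Let $w_i$ be the weights from Lemma~\ref{lem:core} multiplied by $\theta$. The two diagonal blocks of its conclusion give
$$\theta R-\frac{14}{15}P\preceq\sum_iw_iY_i\preceq4\theta R+\frac{14}{15}P
\qquad\text{and}\qquad
\sum_iw_i\cost_i\le4\theta+\frac{14}{15}\mu<\mu.$$
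Adding $X$ to the matrix inequalities, we conclude that
$$\frac{\mu\lambda^*}{3600}\,M^*\preceq\frac1{15}P\preceq M\preceq(X+4\theta R)+\frac{14}{15}P\prec2M^*.$$
This proves the theorem.\qed

\begin{proof}[Proof of Claim~\ref{cl:patch}]
We may assume that $W$ has an edge. Let $w_e$ be its edge weights, let $Z=(\La_{G+W}^\dagger)^{1/2}$, and restrict all matrices to $\im\La_{G+W}$. Theorem~\ref{thm:main} applies to
$$X=Z\La_GZ,\qquad Y_e=w_eZ\La_eZ,\qquad\cost_e=w_e\Big/\sum\nolimits_fw_f,$$
with $M^*=I$. If it returns weights $\rho_e$, give the edge $e$ weight $\rho_ew_e$ in $W_k$. Then $M=Z\La_{G+W_k}Z$, and the two conclusions of the theorem are those of the claim.
\end{proof}

\begin{remark}[Running Time]\label{rem:time}
An algorithm for Lemma~\ref{lem:core} need not maximize over $s$ exactly. Let $a=L^{-1}\mprod R$ and $b=U^{-1}\mprod R$, and repeat the following until $\Phi\ge e^{3N/7}$.
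\begin{itemize}
\item If $a\ge3.9\,b$, pick $i$ with $L^{-1}\mprod Y_i\ge3.9\,U^{-1}\mprod Y_i$ and add $tY_i$ to $A$, with $t$ as before. This multiplies $\Phi$ by at least $(1+3.9\cdot\frac38)\cdot\frac58=\frac{197}{128}>e^{3/7}$.
\item Otherwise, increase $s$ by $1/(80a)$. By Lemma~\ref{lem:det}, $L$ and $U$ stay positive definite, and $\Phi$ is multiplied by at least $(1-\frac1{80})(1+\frac1{78})=1+\frac1{6240}$.
\end{itemize}
There are at most $N$ steps of the first kind and $O(N)$ of the second, and \eqref{eq:end} holds at the end. Each step takes $O(n^3+mn^2)$ arithmetic operations. So the weights in Lemma~\ref{lem:core}, Theorem~\ref{thm:main}, and Claim~\ref{cl:patch} can be found deterministically with polynomially many operations.
\end{remark}

\begin{remark}[Higher Accuracy]
In Lemma~\ref{lem:core} we may replace $4$ by $1+\delta$, where $0<\delta\le1$, and $3/8$ by $\delta/(2+2\delta)$. Each round then multiplies $\Phi$ by at least $1+\delta^2/(4+4\delta)\ge e^{\delta^2/9}$, while $\Phi\le e^{\delta s\tra R}$. The lemma follows with $\varepsilon=9\,P^{-1}\mprod R/(\delta N)$. Taking $P=R$ recovers the $(1+O(\delta))$-sparsifiers of size $O(n/\delta^2)$ of~\cite{BSS,SHS}, though not the twice-Ramanujan constant.
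\end{remark}

\section{Constructing Ultrasparsifiers}\label{sec:ultra}

We now derive \cite[Theorem~4.1]{KMST}. Lemma~\ref{lem:core} applies directly, so we do not have to verify a patch condition.

\begin{theorem}\label{thm:ultra}
For every integer $k\ge1$, every weighted graph $G$ on $n$ vertices has a $(\kappa,k)$-ultrasparsifier with $\kappa=O(1+\frac nk\log n\log\log n)$, which can be found in polynomial time.
\end{theorem}

The term $1$ is implicit in~\cite{KMST}, since $\kappa\ge1$ always. As in that paper, the one outside ingredient is a low-stretch spanning tree. Let $F$ be a spanning tree of a graph $H$ with weights $w_e$. The \emph{stretch} of an edge $e$ of $H$ is $w_e\sum_f1/w_f$, where $f$ ranges over the path in $F$ between the endpoints of $e$. The sum $\sum_f 1/w_f$ is the effective resistance $\La_F^\dagger\mprod\La_e$, so the total stretch equals $\La_F^\dagger\mprod\La_H$, as Spielman and Woo~\cite{SW} observed.

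\begin{theorem}[Abraham and Neiman~\cite{AN}]\label{thm:tree}
Every connected weighted graph with $n$ vertices and $m$ edges has a spanning tree of total stretch $O(m\log n\log\log n)$, which can be found in polynomial time.
\end{theorem}

An earlier tree construction was used in~\cite{KMST}, and this alone accounts for the additional lower order factors in their bound.

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Restrict all matrices to $\im\La_G$. First apply Lemma~\ref{lem:core} to the weighted edges of $G$, with $P=R=\La_G$ and $N=14n$. Here $\varepsilon\le1/2$, so we get a reweighted subgraph $H$ with at most $14n$ edges and $\frac12G\preceq H\preceq\frac92G$. Theorem~\ref{thm:tree}, applied to each component of $H$, gives a spanning forest $F\preceq H$ with
$$\sigma=\La_F^\dagger\mprod\La_H=O(n\log n\log\log n).$$
The graphs $F$, $H$, and $G$ have the same components, so $\La_F$ is positive definite on $\im\La_G$.

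Now apply Lemma~\ref{lem:core} to the weighted edges of $H$, with $P=\La_F$ and $N=k$, so that $\varepsilon=7\sigma/k$. We get a reweighted subgraph $K$ with at most $k$ edges such that
$$\tfrac12G\preceq H\preceq K+\varepsilon F\preceq4H+2\varepsilon F\preceq\tfrac92(4+2\varepsilon)\,G.$$
Thus $\frac2\kappa(K+\varepsilon F)$ is a $(\kappa,k)$-ultrasparsifier of $G$ for $\kappa=9(4+2\varepsilon)=36+126\,\sigma/k$.
\end{proof}

\section{Increasing Algebraic Connectivity with Few Edges}\label{sec:algcon}

Finally, we recover \cite[Theorem~5.2]{KMST}, using the reduction given there. Let $G$ be an unweighted graph and $E_{cand}$ a set of candidate edges, each of the two with maximum degree at most $\Delta$. For $k\ge1$, let $\lambda_{OPT}$ be the largest value of $\lambda_2(\La_{G+E})$ over sets $E\subseteq E_{cand}$ of size at most $k$.

\begin{theorem}
In polynomial time, one can add to $G$ at most $8k$ weighted candidate edges, of total weight at most $k$, so that the resulting graph has $\lambda_2=\Omega(\lambda_{OPT}^2/\Delta)$. If $k\ge n-1$, it has $\lambda_2=\Omega(\lambda_{OPT})$.
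\end{theorem}
\begin{proof}
Assume that $\lambda_{OPT}>0$, and restrict all matrices to $(1,\dots,1)^\perp$. By solving the semidefinite relaxation of~\cite{BG} approximately, we find $x_e\in[0,1]$ for $e\in E_{cand}$ with
$$\sum_ex_e\le k\qquad\text{and}\qquad\La_G+\sum_ex_e\La_e\succeq\tfrac12\lambda_{OPT}\,I.$$
If $x=0$, we are done. Otherwise, let $X=\La_G/(4\Delta)$, $Y_e=x_e\La_e/(4\Delta)$, and $\cost_e=x_e/\sum_fx_f$. Let $\lambda^*=\lambda_{k+1}(X)\le1$ if $k<n-1$, and $\lambda^*=1$ otherwise.

In both cases $\lambda^*\ge\lambda_{OPT}/(4\Delta)$. In the first, the span of the lowest $k+1$ eigenvectors of $X$ contains a unit vector $v$ in the kernel of the Laplacian of the optimal edge set, since that Laplacian has rank at most $k$. So $\lambda_{OPT}\le v^\top\La_Gv\le4\Delta\lambda^*$. In the second, $\lambda_{OPT}\le4\Delta$ because all degrees in $G+E_{cand}$ are at most $2\Delta$.

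Theorem~\ref{thm:main} with $T=k$ and $N=8k$ gives weights $\rho_e$, at most $8k$ of them nonzero, such that
\[
\sum_e\rho_ex_e\le k\qquad\text{and}\qquad\La_G+\sum_e\rho_ex_e\La_e\succeq\frac{\lambda^*\lambda_{OPT}}{7200}\,I.\qedhere
\]
\end{proof}

\end{document}
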